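\documentclass[11pt,a4paper]{amsart}

\newcommand{\cf}{{\em cf.}\ }
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\ind}{\opname{ind}\nolimits}
\newcommand{\proj}{\opname{proj}\nolimits}
\newcommand{\Aut}{\opname{Aut}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\gd}{\mathbf{g}^\dagger}

\begin{document}

\title{On rigid cones and the index theorem of Dehy and Keller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehy and Keller proved, by means of open orbits of an algebraic group,
that two rigid objects of a $2$-Calabi-Yau category are isomorphic as soon
as they have the same index. We give a proof by linear algebra. It rests on one
lemma: if two morphisms with the same source and target have rigid cones,
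then each cone is a direct factor of a power of the other. The ground
field is arbitrary and the Calabi-Yau property is not needed. We also
give short proofs of their results on signs, bases and mutation.
\end{abstract}

\maketitle

\section{Introduction}

The index \cite{Palu} is the categorical counterpart of the
$\mathbf{g}$-vector of Fomin and Zelevinsky \cite{FZ}. Its use in the study
of cluster algebras depends on a theorem of Dehy and Keller
\cite[2.3]{DK}, according to which the index separates the isomorphism
classes of rigid objects. The purpose of this note is to prove that
theorem by elementary means.

To state it, let $\cc$ be a Hom-finite triangulated category over a field $k$,
with split idempotents, and let $\ct$ be a cluster-tilting subcategory. Each
object $X$ is the cone on some morphism $f:T_1\to T_0$ of $\ct$, and
its index is $[T_0]-[T_1]\in K_0(\ct)$. We prove that
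\begin{itemize}
\item[-] if two morphisms $A\to B$ of $\cc$ have rigid cones, then each of
these cones is a direct factor of a power of the other
(lemma~\ref{ss:cones});
\item[-] rigid objects with equal indices are isomorphic
(theorem~\ref{ss:main}).
\end{itemize}
The first point comes from comparing the dimensions of two vector spaces.
The second follows from it by cancelling common direct factors.
In \cite{DK}, the field is algebraically closed and $\cc$ is
$2$-Calabi-Yau; we make neither assumption. Sections~\ref{s:basis}
and~\ref{s:mutation} recover the other theorems of \cite{DK}.

Let us compare this with earlier proofs. Dehy and Keller let
$\Aut(T_0)\times\Aut(T_1)$ act on $\cc(T_1,T_0)$. When $X$ is rigid, they show
that the orbit map at $f$ has surjective differential, deduce that the orbit
is open, and conclude by irreducibility. Their method was
carried over to $\tau$-rigid pairs by Adachi-Iyama-Reiten
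\cite[Theorem~5.5]{AIR}. Demonet-Iyama-Jasso \cite[Theorem~6.5]{DIJ} treat
algebras over any field by reducing to the algebraically closed case. For
further extensions, \cf \cite{Plamondon} \cite{ZZ} \cite{FJS} \cite{BK}
\cite{FHY}. Here, the group, its Lie algebra, the Zariski topology and the
change of field all disappear. (In return, we say nothing about
the genericity of $f$.)

The closest non-geometric arguments go back to Auslander and Reiten
\cite{AR}, who expressed
$\dim\opname{Hom}(M,N)-\dim\opname{Hom}(N,\tau M)$ through a projective
presentation of $M$. Reid \cite{Reid} uses a formula of this kind to recover
indecomposable objects from their indices, under a different vanishing
hypothesis. Work of Yurikusa \cite{Yurikusa},
Br\"ustle-Smith-Treffinger \cite{BST} and Asai \cite{Asai} shows that the
$\mathbf{g}$-vector of a two-term presilting complex determines its two
torsion pairs, from which $\tau$-tilting theory recovers its indecomposable
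factors. Our dimension count was suggested by this circle of ideas. It is
carried out directly in $\cc$, and needs no module category,
Auslander-Reiten translation, torsion pair or completion of a rigid
object. The vanishing at the start of the proof is an easy case of
Wakamatsu's lemma, and the plan of cancelling common factors and then
counting dimensions along an approximation is borrowed from Bongartz
\cite{Bongartz}. We have not found lemma~\ref{ss:cones} or its proof in
the literature.

\section{Rigid objects with equal indices are isomorphic}
\label{s:main}

Throughout, $k$ is a field and $\cc$ is a $k$-linear triangulated category
with suspension $\Sigma$, finite-dimensional morphism spaces and split
idempotents. Thus the Krull-Schmidt theorem holds in $\cc$. An object $X$ is
{\em rigid} if $\cc(X,\Sigma X)=0$. Direct factors of powers of a rigid
object are rigid.

\subsection{Rigid cones on parallel morphisms have the same factors}
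\label{ss:cones}
Let $A$ and $B$ be arbitrary objects of $\cc$, and consider two triangles
\[
A \xrightarrow{\,f\,} B \longrightarrow X \longrightarrow \Sigma A
\quad\mbox{and}\quad
A \xrightarrow{\,g\,} B \xrightarrow{\,q\,} Y \xrightarrow{\,r\,} \Sigma A .
\]

\begin{lemma}
If $X$ and $Y$ are rigid, then $Y$ is a direct factor of $X^n$ for some $n$.
\end{lemma}

\begin{proof}
Take morphisms $s:X^n\to Y$ and $t:Y\to X^m$ whose components are bases of
$\cc(X,Y)$ and $\cc(Y,X)$, and form triangles
\[
X^n \xrightarrow{\,s\,} Y \xrightarrow{\,u\,} Z \longrightarrow \Sigma X^n
\quad\mbox{and}\quad
Z' \xrightarrow{\,v\,} Y \xrightarrow{\,t\,} X^m \longrightarrow \Sigma Z'.
\]
Since $\cc(X,s)$ and $\cc(t,X)$ are surjective and $X$ is rigid, the
long exact sequences give $\cc(X,Z)=0$ and $\cc(Z',X)=0$.

Put $V(M)=u\circ\cc(M,Y)\subset\cc(M,Z)$. Composition with $f$ and with $g$
defines two linear maps
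\[
f^*,\ g^* : V(B)\to V(A).
\]
The map $f^*$ is injective, because a morphism $B\to Z$ killed by $f$ factors
through $X$. The map $g^*$ is surjective, because $\cc(\Sigma^{-1}Y,Y)=0$ and
so every morphism $A\to Y$ factors through $g$. By comparing dimensions,
we see that $g^*$ is also injective. As $qg=0$, we obtain $uq=0$.

Dually, put $W(M)=\cc(Y,M)\circ v\subset\cc(Z',M)$ and consider
\[
(\Sigma f)_*,\ (\Sigma g)_* : W(\Sigma A)\to W(\Sigma B).
\]
The first map is injective because $\cc(Z',X)=0$, and the second is
surjective because $\cc(Y,\Sigma Y)=0$. So the second is injective. As
$(\Sigma g)r=0$, we obtain $rv=0$.

Now $u$ factors through $r$, since $uq=0$, and $r$ factors through $t$, since
$rv=0$. Hence $u:Y\to Z$ factors through $X^m$, and so it vanishes. This
means that $s$ is a split epimorphism.
\end{proof}

\subsection{The index separates rigid objects}
\label{ss:main}
Let $\ct$ be a {\em cluster-tilting subcategory}: a functorially finite full
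additive subcategory whose objects are exactly the $M$ with
$\cc(T,\Sigma M)=0$ for all $T$ in $\ct$. A {\em presentation} of an object
$X$ is a triangle
\[
T_1\to T_0\to X\to\Sigma T_1
\]
with $T_0$ and $T_1$ in $\ct$. One obtains a presentation by completing a
right $\ct$-approximation $T_0\to X$ to a triangle \cite{KR}, since the long
exact sequence then gives $\cc(T,\Sigma T_1)=0$ for all $T$ in $\ct$.

The split Grothendieck group $K_0(\ct)$ is free on the isomorphism classes of
indecomposables of $\ct$, so objects of $\ct$ with the same class are
isomorphic. The {\em index} of $X$ is
\[
\ind(X)=\ind_\ct(X)=[T_0]-[T_1]\in K_0(\ct).
\]
It does not depend on the presentation (\cite[Lemma~2.1]{Palu}; the
proof is recalled in \ref{ss:additive}), and so it is additive on direct sums.

\begin{theorem}
If $X$ and $Y$ are rigid and $\ind(X)=\ind(Y)$, then $X\cong Y$.
\end{theorem}

\begin{proof}
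Removing a common direct factor from $X$ and $Y$ preserves the
hypotheses. So we may assume that they have no indecomposable factor in
common, and we must show that both vanish. Let $X$ and $Y$ be the cones on
morphisms $a:T_1\to T_0$ and $b:T_1'\to T_0'$ of $\ct$. They are also the cones on
\[
a\oplus\id : T_1\oplus T_1'\to T_0\oplus T_1'
\quad\mbox{and}\quad
\id\oplus b : T_1\oplus T_1'\to T_1\oplus T_0' .
\]
These morphisms have the same source, and their targets are isomorphic
because $[T_0]-[T_1]=[T_0']-[T_1']$. By lemma~\ref{ss:cones}, the object $Y$ is
a direct factor of a power of $X$. Hence $Y=0$, and by symmetry $X=0$.
\end{proof}

\subsection{The hypotheses can be weakened}
This subsection is not used in the sequel. Let $\ct$ be any full additive
subcategory closed under direct factors and satisfying
$\cc(\ct,\Sigma\ct)=0$. Then the class of objects admitting a presentation is
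closed under direct factors \cite[Proposition~2.1]{IY}, and the proof above
applies unchanged to the rigid objects in this class. For
$\cc=K^b(\proj\Lambda)$ and $\ct=\proj\Lambda$, where $\Lambda$ is a
finite-dimensional algebra over any field, we find that two-term presilting
complexes are determined by their $\mathbf{g}$-vectors \cite{AIR} \cite{DIJ}.

One may also let $k$ be any commutative ring, provided that $\cc$ is a
Krull-Schmidt category whose morphism modules are finitely generated. In
lemma~\ref{ss:cones}, replace the bases by finite generating sets, and the
comparison of dimensions by Orzech's theorem \cite{Orzech}: if $N$ is a
submodule of a finitely generated $k$-module $M$, then every surjective
linear map $N\to M$ is injective.

\section{Each cluster-tilting subcategory yields a basis}
\label{s:basis}

The statements in this section and the next are due to Dehy and Keller,
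apart from the following lemma, which is a special case of Palu's additivity
formula \cite[section~2]{Palu}.

\subsection{The index is additive on triangles starting in $\ct$}
\label{ss:additive}
Let $T\to M\to N\to\Sigma T$ be a triangle with $T$ in $\ct$, and let
$T_1\to T_0\to N\to \Sigma T_1$ be a presentation. The composition
$T_0\to N\to\Sigma T$ vanishes, so its cone is $\Sigma T\oplus\Sigma T_0$.
The cones on its two factors are $\Sigma T_1$ and $\Sigma M$. After rotation,
the octahedral axiom therefore yields a presentation
\[
T_1\to T\oplus T_0\to M\to\Sigma T_1 .
\]
If $M$ lies in $\ct$, this triangle splits, whence $[M]-[T]=[T_0]-[T_1]$.
This shows that any two presentations of $N$ give the same index. For
arbitrary $M$, we obtain the

\begin{lemma}
For each triangle $T\to M\to N\to\Sigma T$ with $T$ in $\ct$, we have
$\ind(M)=[T]+\ind(N)$.
\end{lemma}

\subsection{Linear independence and generation}
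\label{ss:basis}
We now obtain the results of \cite[2.5 and 2.6]{DK}, along the same lines
as there.

\begin{theorem}
The indices of pairwise non isomorphic indecomposable factors of a rigid
object are linearly independent. If $\ct'$ is a cluster-tilting subcategory,
the indices of its indecomposables, taken up to isomorphism, form a basis
of $K_0(\ct)$.
\end{theorem}

\begin{proof}
Given a linear relation among such indices, move the negative terms to the
other side. The relation becomes $\ind(X)=\ind(Y)$, where $X$ and $Y$ are
rigid and have no common indecomposable factor. By theorem~\ref{ss:main}, we have
$X=Y=0$, so the relation is trivial. This applies to any finite family of
pairwise non isomorphic indecomposables of $\ct'$. Finally, let $T$ be in
$\ct$. Rotating a presentation of $\Sigma T$ with respect to $\ct'$, we get a
triangle $T\to T_1'\to T_0'\to\Sigma T$ with $T_0'$ and $T_1'$ in $\ct'$.
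Lemma~\ref{ss:additive} gives $[T]=\ind(T_1')-\ind(T_0')$.
\end{proof}

\section{Mutation acts piecewise linearly on indices}
\label{s:mutation}

\subsection{Reduced presentations of rigid objects have no repeated factor}
\label{ss:signs}
Call a presentation
\[
T_1\xrightarrow{\,f\,}T_0\xrightarrow{\,p\,}X\longrightarrow\Sigma T_1
\]
{\em reduced} if $f$ lies in the radical of $\cc$, that is, if no component of
$f$ between indecomposable factors is invertible. An invertible component can
be split off without changing the cone, so each object has a reduced
presentation. The next statement is \cite[2.2]{DK}. The proof combines the
diagram chase of \cite[2.1]{DK} with the radical argument familiar from
silting theory, \cf \cite[Lemma~2.25]{AI}.

\begin{proposition}
In a reduced presentation of a rigid object, no indecomposable is a factor of
both $T_0$ and $T_1$.
\end{proposition}

\begin{proof}
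Let $h:T_1\to T_0$ be any morphism. Since $X$ is rigid, we have $ph=cf$ for some
$c:T_0\to X$. Since $\cc(T_0,\Sigma T_1)=0$, we have $c=pa$ for some
$a:T_0\to T_0$. Then $p(h-af)=0$, so $h=af+fb$ for some $b:T_1\to T_1$. Thus
every morphism $T_1\to T_0$ lies in the radical, which rules out a common
factor.
\end{proof}

If $U$ and $U'$ are direct factors of a rigid object, then $U\oplus U'$ is
rigid, and the sum of reduced presentations of $U$ and $U'$ is reduced. Hence
no coordinate is positive in $\ind(U)$ and negative in $\ind(U')$. This is the
sign-coherence of \cite[2.4]{DK}.

\subsection{The mutation rule follows from additivity}
\label{ss:mutation}
Let $\ct'$ be a cluster-tilting subcategory obtained from $\ct$ by replacing one
indecomposable $S$ with an indecomposable $S^*$, and assume given triangles
\[
S^*\to E\to S\to\Sigma S^*
\quad\mbox{and}\quad
S\to E'\to S^*\to\Sigma S
\]
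with $E$ and $E'$ in $\ct\cap\ct'$. Let $\phi_+,\phi_-:K_0(\ct)\to K_0(\ct')$
be the linear maps which fix the classes of the indecomposables other than
$S$ and satisfy
\[
\phi_+[S]=[E]-[S^*],\qquad \phi_-[S]=[E']-[S^*].
\]

\begin{theorem}
Let $X$ be rigid and let $c$ be the coefficient of $[S]$ in $\ind_\ct(X)$.
Then $\ind_{\ct'}(X)$ equals $\phi_+(\ind_\ct(X))$ if $c\geq0$, and
$\phi_-(\ind_\ct(X))$ if $c\leq0$.
\end{theorem}

\begin{proof}
The first triangle is a presentation of $S$ with respect to $\ct'$, and the
second rotates to a presentation of $\Sigma S$. Therefore, for every $T$ in $\ct$,
\[
\ind_{\ct'}(T)=\phi_+[T]
\quad\mbox{and}\quad
\ind_{\ct'}(\Sigma T)=-\phi_-[T].
\]
Let $T_1\to T_0\to X\to\Sigma T_1$ be a reduced presentation with respect to
$\ct$. If $c\geq0$, then $T_1$ lies in $\ct'$ by
proposition~\ref{ss:signs}, and lemma~\ref{ss:additive} for $\ct'$ gives
\[
\ind_{\ct'}(X)=\ind_{\ct'}(T_0)-[T_1]=\phi_+([T_0]-[T_1]).
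\]
If $c\leq0$, then $T_0$ lies in $\ct'$, and the same lemma, applied to the triangle
$T_0\to X\to\Sigma T_1\to\Sigma T_0$, gives
\[
\ind_{\ct'}(X)=[T_0]+\ind_{\ct'}(\Sigma T_1)=\phi_-([T_0]-[T_1]). \qedhere
\]
\end{proof}

\subsection{Reachable rigid indecomposables correspond to $\gd$-vectors}
Suppose finally, as in \cite[section~5]{DK}, that the cluster-tilting
subcategories determine a cluster structure in the sense of \cite{BIRS}. Let
$I$ be the set of isomorphism classes of indecomposables of $\ct$, and consider
the regular tree with edges labelled by $I$ and root $t_0$. Iterated mutation
attaches to each vertex $t$ a cluster-tilting subcategory $\ct_t$, with
indecomposables $T_{l,t}$, $l\in I$, and $\ct_{t_0}=\ct$. These subcategories
and objects are called {\em reachable}. The quiver $Q_t$ of $\ct_t$ arises from
that of $\ct$ by the corresponding quiver mutations. For the mutation at
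$T_{j,t}$, the multiplicities of $T_{l,t}$ in $E$ and $E'$ are the numbers of
arrows $l\to j$ and $j\to l$ in $Q_t$.

Thus, in the given bases, the piecewise linear map of
theorem~\ref{ss:mutation} attached to an edge depends only on the quivers. The
vector $\gd_{l,t}$ of \cite[section~4]{DK} is by definition the image of the
$l$-th basis vector under the composition of these maps along the path from
$t$ to $t_0$. The sets $\{\gd_{l,t}\mid l\in I\}$ are the
{\em $\gd$-clusters}. Applying theorem~\ref{ss:mutation} to $T_{l,t}$ at each
edge of the path, we get $\ind_\ct(T_{l,t})=\gd_{l,t}$. Together with
theorem~\ref{ss:main}, this gives the last result of \cite{DK}:

\begin{theorem}
The index is a bijection from the isomorphism classes of reachable rigid
indecomposables to the $\gd$-vectors. It induces a bijection from the
reachable cluster-tilting subcategories to the $\gd$-clusters.
\end{theorem}

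\end{document}
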